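# Eigenvalue clusters of the Landau–Dirac operator with a shell interaction: a short proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhellal, Bruneau and Miranda proved that the Landau–Dirac operator with a non-critical δ-shell interaction on a closed curve is self-adjoint. They also showed that its eigenvalues accumulate on one side of each Landau–Dirac level, at a rate given by the capacity of the curve. We give a short proof of this theorem under weaker hypotheses. It uses one explicit operator $K$, a weighted reflection across the curve. With $K$, self-adjointness follows from the Kato–Rellich theorem, and the effective potential is found by one integration by parts.

## 1. Introduction

### Setting

Fix $b>0$ and $m\ge0$, and put $A(x)=\frac b2(-x_2,x_1)$. With the Pauli matrices $\sigma_j$, let
$$
D=\sigma\cdot(-i\nabla-A)+m\sigma_3=\begin{pmatrix}m&a^*\\ a&-m\end{pmatrix},\qquad a=(-i\partial_1-A_1)+i(-i\partial_2-A_2).
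$$
The spectrum of the self-adjoint realization $D_0$ of $D$ in $L^2=L^2(\mathbb R^2;\mathbb C^2)$ consists of the infinitely degenerate eigenvalues
$$
\mu_q=\sqrt{2bq+m^2}\quad(q=0,1,\dots),\qquad \mu_q=-\sqrt{2b|q|+m^2}\quad(q=-1,-2,\dots).
$$

Let $\Sigma$ be a simple closed $C^\infty$ curve with interior $\Omega$ and outer unit normal $\nu$, and write $\sigma_\nu=\sigma\cdot\nu$. Let
$$
X=\{u\in L^2:\ (\nabla-iA)u\in L^2(\mathbb R^2\setminus\Sigma)\}
$$
be the magnetic Sobolev space of $\mathbb R^2\setminus\Sigma$. Derivatives of $u\in X$, including $Du$, are always taken separately on the two sides of $\Sigma$. We write $u_+$ and $u_-$ for the traces from inside and outside, and set
$$
[u]=u_+-u_-,\qquad \{u\}=\tfrac12(u_++u_-).
$$

For real functions $\epsilon,\tau$ on $\Sigma$, put $V=\epsilon+\tau\sigma_3$ and $d=\epsilon^2-\tau^2$. The operator $H=D+V\delta_\Sigma$ is defined by
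$$
Hu=Du,\qquad \operatorname{dom}H=\bigl\{u\in X:\ -i\sigma_\nu[u]=V\{u\}\bigr\}. \tag{1}
$$
For $d\ne4$ put
$$
W=\frac{4V}{4-d}=\begin{pmatrix}W_1&0\\0&W_2\end{pmatrix},\qquad\text{so that}\qquad W_1=\frac{4(\epsilon+\tau)}{4-(\epsilon^2-\tau^2)}.
$$

Fix $q\in\mathbb Z$, and write $\mu=\mu_q$ and $\mathcal L=\ker(D_0-\mu)$. Elements of $\mathcal L$ are written $\psi=(f,g)^\top$. Fix $\eta>0$ smaller than the distance from $\mu$ to the other levels. For $\lambda>0$ we count, with multiplicity:

- $\mathcal N_\pm(\lambda)$, the eigenvalues $E$ of $H$ with $\lambda<\pm(E-\mu)<\eta$;
- $\mathcal N_Q(\lambda)$, the eigenvalues greater than $\lambda$ of the compact form $Q[\psi]=\int_\Sigma|W_1|\,|f|^2\,ds$ on $\mathcal L$.

**Theorem.** *Let $\epsilon,\tau$ be Lipschitz, with $d\neq4$ everywhere on $\Sigma$.*

**(a)** *$H$ is self-adjoint and $\operatorname{spec}_{\rm ess}H=\operatorname{spec}D_0$.*

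**(b)** *Suppose $\pm W_1>0$ on $\Sigma$. Then $\mathcal N_\mp(\lambda)=O(1)$ and $\mathcal N_\pm(\lambda)\to\infty$ as $\lambda\downarrow0$. Moreover, for each $\beta>1$ there is $C_\beta$ such that, for all $\lambda>0$,*
$$
\mathcal N_Q(\beta\lambda)-C_\beta\le\mathcal N_\pm(\lambda)\le\mathcal N_Q(\lambda/\beta)+C_\beta. \tag{2}
$$

**(c)** *In the situation of (b), put $L=|\ln\lambda|$ and $\mathfrak C=1+\ln\bigl(\frac b2\operatorname{Cap}(\Sigma)^2\bigr)$, where $\operatorname{Cap}$ is the logarithmic capacity. Then, as $\lambda\downarrow0$,*
$$
\mathcal N_\pm(\lambda)=\frac{L}{\ln L}+\frac{L\ln\ln L}{(\ln L)^2}+\frac{L}{(\ln L)^2}\bigl(\mathfrak C+o(1)\bigr).
$$

By (a), the choice of $\eta$ affects $\mathcal N_\pm$ only by $O(1)$.

### Previous results

Eigenvalue clusters produced by compactly supported potentials were studied by Raikov and Warzel [RW] and by Melgaard and Rozenblum [MR], through a reduction to Toeplitz operators. Filonov and Pushnitski [FP] found the role of capacity. Pushnitski and Rozenblum [PR] treated obstacles and curves. Bruneau and Miranda [BM] showed that for bounded matrix perturbations of $D_0$ the upper diagonal entry dominates. Self-adjointness of planar shell operators without a magnetic field is proved in [BHOP, CLMT] with boundary integral operators.

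For $\epsilon,\tau\in C^1(\Sigma)$ with $d\notin\{0,4\}$, and without (2), the Theorem is the main result of Benhellal, Bruneau and Miranda [BBM, Theorems 1.1 and 5.1]. To my knowledge theirs is the only previous proof. They also have separate results on the critical case $d\equiv4$, which we do not consider.

### What is new

The main contribution is the proof. The argument in [BBM] computes the Green kernel of $D_0$ in terms of Kummer functions. It then develops $H^{-1/2}$ traces and jump relations, inverts a boundary operator by pseudodifferential calculus, and derives a Krein formula. The eigenvalue count uses monotonicity in spectral gaps and the Foldy–Wouthuysen transformation.

None of these tools is used here. We construct a weighted reflection $K$ for which the transmission condition in (1) reads $[(1-K)u]=0$. A two-line computation shows that $DK+K^*D$ is small. This gives both self-adjointness (§3) and explicit approximate eigenfunctions (§4). The eigenvalues are then counted by min–max for a compact operator (§5), for all levels and both signs at once.

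The proof also gives a little more. The coefficients need only be Lipschitz, and $d$ may vanish. The comparison (2) holds with $\beta$ arbitrarily close to $1$, whereas the corresponding comparison in [BBM] has unspecified constants.

Some ideas are borrowed. The sign change in §2 is in [BHOP, Proposition 4.8]. Discarding lower-order terms on a subspace of finite codimension, as in Lemma 3, comes from [FP, PR, BM]. Duran and Pankrashkin [DP] use congruences by constant matrices to relate shell operators to one another. Our congruence contains a reflection, which lets it remove the shell altogether.

**Remark on the domain.** In [BBM] the domain is written with the ordinary space $H^1(\mathbb R^2\setminus\Sigma)$. This agrees with $X$ on bounded sets, but at infinity it must be read as the magnetic space. Indeed, for $0\ne\phi\in C_c^\infty$, the functions $e^{iA(y)\cdot x}\phi(x-y)$ have constant graph norm and unbounded $H^1$ norm as $|y|\to\infty$. By the closed graph theorem, no self-adjoint realization has its domain in the ordinary space. The two versions of the domain have the same compactly supported elements, and a cutoff shows that these are dense in both for the graph norm. So $H$ is the closure of the operator as literally written in [BBM].

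## 2. Preliminaries

Subscripts $\Omega$, $U$ and $\Sigma$ indicate $L^2$ norms and inner products over these sets. Besides textbook functional analysis, we use three facts about the *unperturbed* operator. The first two are standard consequences of $[a,a^*]=2b$; see [T, Chapter 7] and [PR, §4.2].

**(F1)** We have $\operatorname{dom}D_0=\{v\in X:[v]=0\}$, and on this space
$$\|(\nabla-iA)v\|^2\le\|D_0v\|^2+b\|v\|^2.$$

**(F2)** The Landau spaces $\mathcal H_n=\ker(a^*a-2bn)\subset L^2(\mathbb R^2)$, $n\ge0$, are infinite-dimensional and consist of real-analytic functions. They satisfy $a\mathcal H_n\subset\mathcal H_{n-1}$ and $a\mathcal H_0=0$. The space $\mathcal L$ consists of the pairs $\psi=(f,g)^\top$ with $f\in\mathcal H_{|q|}$, where $g=af/(\mu+m)$ if $q\ne0$ and $g=0$ if $q=0$. In particular, $\|\psi\|$ is a constant multiple of $\|f\|$.

**(F3)** [PR, Proposition 4.1(ii)] For each $n\geq 0$, the eigenvalues $s_1\ge s_2\ge\cdots$ of the form $\|f\|_\Sigma^2$ on $\mathcal H_n$ satisfy
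$$(k!\,s_k)^{1/k}\to\tfrac b2\operatorname{Cap}(\Sigma)^2.$$

We use (F3) only for part (c). It is quoted for the same purpose in [BBM].

**Green's formula.** Integration by parts on both sides of $\Sigma$ gives, for $u,v\in X$,
$$
\langle Du,v\rangle-\langle u,Dv\rangle=\langle-i\sigma_\nu[u],\{v\}\rangle_\Sigma-\langle\{u\},-i\sigma_\nu[v]\rangle_\Sigma. \tag{3}
$$
A cutoff shows that there is no contribution from infinity. Since $V$ is Hermitian, $H$ is symmetric.

We will also use that a bounded scalar Lipschitz function $\chi$ on $\mathbb R^2$ preserves $X$, and that $D\chi-\chi D=-i\sigma\cdot\nabla\chi$ is bounded.

**Reduction to $d<4$.** Put $M=\frac i2\sigma_\nu V$. The transmission condition reads $[u]=2M\{u\}$. Since $\sigma_\nu^2=1$ and $\sigma_\nu\sigma_3=-\sigma_3\sigma_\nu$, we have
$$M^2=-d/4.$$

As $\Sigma$ is connected, either $d<4$ everywhere or $d>4$ everywhere. Suppose $d>4$. Multiplying $u$ by $-1$ outside $\Omega$ is unitary, commutes with $D$, and exchanges $[u]$ and $2\{u\}$. It therefore replaces $M$ by $M^{-1}=-4M/d$. In other words, it replaces $V$ by $-4V/d$ and $d$ by $16/d<4$. The matrix $W$ does not change, because
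$$
\frac{4(-4V/d)}{4-16/d}=\frac{4V}{4-d}.
$$
So **we assume $d<4$ from now on**. This symmetry also explains why the side of accumulation changes across $d=4$.

## 3. The reflection and the proof of (a)

Parametrize $\Sigma$ counterclockwise by arc length, $s\mapsto\gamma(s)$, so that $\nu'=\kappa\gamma'$ with $\kappa$ the curvature. Use coordinates $x=\gamma(s)+t\nu(s)$ in a collar $U=\{|t|<r\}$. Here $r$ is small enough that these are smooth coordinates on $\overline U$ and $|t\kappa|\le\frac12$. Then $dx=J\,ds\,dt$ with $J=1+t\kappa$. Since $\sigma\cdot\gamma'=i\sigma_\nu\sigma_3$, we have
$$
D=-i\sigma_\nu\bigl(\partial_t+iJ^{-1}\sigma_3\partial_s\bigr)+(m\sigma_3-\sigma\cdot A)\qquad\text{in }U. \tag{4}
$$
Functions on $\Sigma$ are extended to $U$ independently of $t$. Define
$$
(Rv)(s,t)=v(s,-t),\qquad \theta(t)=-\operatorname{sgn}(t)\,(1-|t|/r),
$$
and
$$
Kv=\theta MRv\ \text{ in }U,\qquad Kv=0\ \text{ outside }U.
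$$
The function $\theta$ vanishes at $|t|=r$, and we extend it by zero. Its traces on $\Sigma$ are $+1$ from inside and $-1$ from outside. Thus $K$ maps $X$ into $X$. It is also bounded on $L^2$, uniformly in $r$.

**Lemma 1.** *Let $v\in X$. Then:*

1. *$[Kv]=2M\{v\}$. Hence $v\in\operatorname{dom}H$ if and only if $[(1-K)v]=0$.*
2. *$K^2$ is multiplication by the real scalar Lipschitz function $\theta^2d/4$.*
3. *The operator $S=DK+K^*D$ satisfies $\|Sv\|\le C\|t\,\partial_tv\|_U+C_r\|v\|$, with $C$ independent of $r$.*

*Proof.* The traces of $Kv$ are $Mv_-$ from inside and $-Mv_+$ from outside. This gives 1. Since $\theta$ is odd, $K^2=-\theta^2M^2$, which gives 2.

For 3, put $\tilde J=1-t\kappa$. The substitution $t\mapsto-t$ shows that
$$K^*=\tfrac i2\,\theta\,\tilde JJ^{-1}\,V\sigma_\nu R.$$
Write $\equiv$ for equality up to terms in which no derivative falls on $v$. Such terms are bounded by $C_r\|v\|$. We use (4) and the relations
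$$
\partial_tR=-R\partial_t,\qquad RJ^{-1}=\tilde J^{-1}R,\qquad \sigma_\nu\sigma_3\sigma_\nu=-\sigma_3,\qquad V\sigma_3=\sigma_3V.
$$
They give
$$
\begin{aligned}
DKv&\equiv-\tfrac12\theta V\bigl(R\partial_tv+iJ^{-1}\sigma_3R\partial_sv\bigr),\\
K^*Dv&\equiv+\tfrac12\theta V\bigl(\tilde JJ^{-1}R\partial_tv+iJ^{-1}\sigma_3R\partial_sv\bigr).
\end{aligned}
$$
The tangential derivatives cancel in the sum, and $Sv\equiv-t\kappa\,\theta J^{-1}VR\partial_tv$. ∎

### Self-adjointness

Let $\omega=1-K^2=1-\theta^2d/4$. This is a scalar Lipschitz function that commutes with $K$. Because $d<4$, it lies between two positive constants independent of $r$. Hence
$$
T=(1+K)\,\omega^{-1/2}\qquad\text{has the inverse}\qquad T^{-1}=\omega^{-1/2}(1-K).
$$
Both operators preserve $X$ and are bounded on $L^2$ uniformly in $r$. By Lemma 1(1) and (F1), $T$ maps $\operatorname{dom}D_0$ onto $\operatorname{dom}H$.

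Now $D(1+K)=(1-K^*)D+S$ and $(1+K^*)(1-K^*)=\omega$. Therefore, on $\operatorname{dom}D_0$,
$$
T^*HT=\omega^{1/2}D_0\,\omega^{-1/2}+T^*S\,\omega^{-1/2}.
$$
The first term differs from $D_0$ by a bounded operator. Applying Lemma 1(3) and (F1) to the second term, and using $|t|<r$ in $U$, we obtain
$$
\|(T^*HT-D_0)v\|\le Cr\|D_0v\|+C_r\|v\|,
$$
with $C$ independent of $r$.

Fix $r$ with $Cr<1$ for the rest of the paper. The operator $T^*HT$ is symmetric, so it is self-adjoint by the Kato–Rellich theorem. Since $T$ is bounded with bounded inverse, $H$ is self-adjoint.

### Essential spectrum

Let $G=(D_0-i)^{-1}$ and $\Gamma\phi=(G\phi)|_\Sigma$. By (F1), $G$ maps $L^2$ boundedly into $H^1(\Omega)$. The embedding $H^1(\Omega)\to L^2(\Omega)$ and the trace $H^1(\Omega)\to L^2(\Sigma)$ are compact. Hence $1_\Omega G$ and $\Gamma$ are compact. Taking $v=G\phi$ in (3), with $\phi\in L^2$ arbitrary, gives
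$$
u=G^*(D+i)u+\Gamma^*\bigl(i\sigma_\nu[u]\bigr),\qquad u\in X. \tag{5}
$$

Apply this to $u=(H+i)^{-1}\phi$. The map $\phi\mapsto u\in X$ is bounded by the closed graph theorem, so $\phi\mapsto[u]\in L^2(\Sigma)$ is bounded. Thus $(H+i)^{-1}-(D_0+i)^{-1}$ is compact. Weyl's theorem completes the proof of (a). ∎

## 4. The effective potential

By (a), we may assume that $\mu\pm\eta\notin\operatorname{spec}H$. Let $\Pi$ be the spectral projection of $H$ for the interval $(\mu-\eta,\mu+\eta)$, and put
$$
F=(H-\mu)\Pi.
$$
By (a) again, $F$ is compact, and $\mathcal N_\pm(\lambda)$ is the number of eigenvalues of $\pm F$ greater than $\lambda$.

**Lemma 2.** *There is $C$ such that, for all $\psi\in\mathcal L$,*
$$
\bigl|\langle F\psi,\psi\rangle-\langle W\psi,\psi\rangle_\Sigma\bigr|\le C\|\psi\|_\Omega^2.
$$

*Proof.* Let $\psi_\Omega=1_\Omega\psi\in X$. Then $D\psi_\Omega=\mu\psi_\Omega$, and on $\Sigma$ we have $[\psi_\Omega]=\psi$ and $\{\psi_\Omega\}=\psi/2$. Define
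$$
u=\psi+w,\qquad w=2(1-K)^{-1}K\psi_\Omega=2\omega^{-1}(K+K^2)\psi_\Omega.
$$
We have $(1-K)u=\psi+K(2\psi_\Omega-\psi)$ and $\{2\psi_\Omega-\psi\}=0$. By Lemma 1(1), $(1-K)u$ has no jump, so $u\in\operatorname{dom}H$.

*Step 1: $u$ is an approximate eigenfunction.* We claim that
$$
\|w\|+\|(H-\mu)u\|\le C\|\psi\|_\Omega. \tag{6}
$$
Let $\rho=\operatorname{dist}(\cdot,\mathbb R^2\setminus\Omega)$, which equals $|t|$ in $U\cap\Omega$. Then $\rho\psi\in\operatorname{dom}D_0$ and
$$D_0(\rho\psi)=\mu\rho\psi-i(\sigma\cdot\nabla\rho)\psi.$$
So (F1) gives $\|\rho\nabla\psi\|\le C\|\psi\|_\Omega$. By Lemma 1(3),
$$
\|DK\psi_\Omega\|=\|S\psi_\Omega-\mu K^*\psi_\Omega\|\le C\|\psi\|_\Omega.
$$
Since $\omega^{-1}$ and $K^2$ are bounded scalar Lipschitz functions, $\|w\|+\|Dw\|\le C\|\psi\|_\Omega$. This proves (6), because $(H-\mu)u=(D-\mu)w$.

*Step 2: the boundary term.* On $\Sigma$ we have $\omega=(4-d)/4$, and Lemma 1 gives
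$$
[u]=[w]=\frac8{4-d}\Bigl(M+\frac d4\Bigr)\psi,\qquad\text{so}\qquad -i\sigma_\nu[u]=W\psi-\frac{2id}{4-d}\,\sigma_\nu\psi.
$$
The matrix in the last term is anti-Hermitian. Hence (3) with $v=\psi$ yields
$$
\operatorname{Re}\langle(H-\mu)u,\psi\rangle=\langle W\psi,\psi\rangle_\Sigma. \tag{7}
$$

*Step 3: passing to $F$.* By the spectral theorem, $\|F\|\le\eta$ and $\|Fu\|\le\|(H-\mu)u\|$. Also $|x|\le x^2/\eta$ for $|x|\ge\eta$. Using $\psi=u-w$, we get
$$
\begin{aligned}
|\langle F\psi,\psi\rangle-\langle Fu,u\rangle|&\le2\|(H-\mu)u\|\,\|w\|+\eta\|w\|^2,\\
|\langle Fu,u\rangle-\langle(H-\mu)u,u\rangle|&\le\eta^{-1}\|(H-\mu)u\|^2,\\
|\langle(H-\mu)u,u\rangle-\operatorname{Re}\langle(H-\mu)u,\psi\rangle|&\le\|(H-\mu)u\|\,\|w\|.
\end{aligned}
$$
Add these three inequalities and use (6) and (7). ∎

## 5. Counting the eigenvalues

Say that a statement holds *for most $\psi$* if it holds on a linear subspace of $\mathcal L$ of finite codimension.

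If $Z$ is a compact operator between Hilbert spaces and $\delta>0$, then $\|Zx\|\le\delta\|x\|$ on a subspace of finite codimension. So if $x$ depends linearly on $\psi\in\mathcal L$, this inequality holds for most $\psi$. Finitely many such inequalities hold simultaneously for most $\psi$.

**Lemma 3.** *For each $\delta>0$, we have $\|\psi\|_\Omega+\|g\|_\Sigma\le\delta\|f\|_\Sigma$ for most $\psi=(f,g)^\top$.*

*Proof.* Let $0<\delta'<\frac12$. Formula (5) for $u=\psi_\Omega$ reads
$$
\psi_\Omega=(\mu+i)(1_\Omega G)^*\psi_\Omega+\Gamma^*(i\sigma_\nu\psi|_\Sigma).
$$
Both operators on the right are compact. Hence, for most $\psi$,
$$
\|\psi\|_\Omega\le\tfrac12\|\psi\|_\Omega+\delta'\|\psi\|_\Sigma,\qquad\text{that is,}\qquad \|\psi\|_\Omega\le2\delta'\|\psi\|_\Sigma.
$$

It remains to bound $\|g\|_\Sigma$. If $q=0$, then $g=0$. Otherwise let $n=|q|$, $f_j=a^jf$ and $h=(f_1,\dots,f_n)$. By (F2), $f_{n+1}=0$ and
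$$
af_j=f_{j+1},\qquad a^*f_j=2b(n-j+1)f_{j-1}\qquad(1\le j\le n).
$$
Up to terms of order zero, $\partial_1$ and $\partial_2$ are linear combinations of $a$ and $a^*$. So $|\nabla h|\le C(|f|+|h|)$ on $\Sigma$, and
$$
\|h\|_{H^1(\Sigma)}\le C(\|f\|_\Sigma+\|h\|_\Sigma).
$$
The embedding $H^1(\Sigma)\to L^2(\Sigma)$ is compact. Thus for most $\psi$ we have $\|h\|_\Sigma\le\delta'(\|f\|_\Sigma+\|h\|_\Sigma)$, and hence $\|h\|_\Sigma\le2\delta'\|f\|_\Sigma$. Since $g=f_1/(\mu+m)$, the lemma follows by taking $\delta'$ small. ∎

### Proof of (b)

Let $P$ be the orthogonal projection onto $\mathcal L$. We first note that $\Pi-P$ is compact. Indeed, the functions $\varphi\in C_0(\mathbb R)$ for which $\varphi(H)-\varphi(D_0)$ is compact form a closed $*$-algebra. It contains $(x+i)^{-1}$ by §3, so it is all of $C_0(\mathbb R)$ by Stone–Weierstrass. The indicator of $(\mu-\eta,\mu+\eta)$ agrees with such a function on both spectra.

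Two things follow. First, for each $\delta>0$ we have $\|\Pi\psi-\psi\|\le\delta\|\psi\|$ for most $\psi$. Second, $\Pi\mathcal L$ has finite codimension in $\operatorname{ran}\Pi$, because on $\operatorname{ran}\Pi$ the operator $\Pi P=1+\Pi(P-\Pi)$ is the identity plus a compact operator.

Now suppose $\pm W_1>0$, and fix $\beta>1$. We have
$$
\langle W\psi,\psi\rangle_\Sigma=\pm Q[\psi]+\int_\Sigma W_2|g|^2\,ds,\qquad Q[\psi]\ge\min_\Sigma|W_1|\cdot\|f\|_\Sigma^2.
$$
By Lemmas 2 and 3 and the previous paragraph, there is a subspace $\mathcal L'\subset\mathcal L$ of finite codimension on which
$$
\beta^{-1}Q[\psi]\le\pm\langle F\psi,\psi\rangle\le\beta^{1/2}Q[\psi],\qquad \beta^{-1/2}\|\psi\|^2\le\|\Pi\psi\|^2\le\|\psi\|^2.
$$
Thus $\Pi$ maps $\mathcal L'$ bijectively onto a subspace of finite codimension in $\operatorname{ran}\Pi$. Since $F=\Pi F\Pi$,
$$
\beta^{-1}\frac{Q[\psi]}{\|\psi\|^2}\le\frac{\pm\langle F\Pi\psi,\Pi\psi\rangle}{\|\Pi\psi\|^2}\le\beta\,\frac{Q[\psi]}{\|\psi\|^2}\qquad(0\ne\psi\in\mathcal L'). \tag{8}
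$$

By min–max, the number of eigenvalues greater than $\lambda$ of a compact form is the largest dimension of a subspace on which its Rayleigh quotient exceeds $\lambda$. Restricting to a subspace of codimension $c$ lowers this number by at most $c$. So (8) implies (2). It also shows that the form of $\pm F$ is nonnegative on $\Pi\mathcal L'$. Hence $\mathcal N_\mp(\lambda)$ is at most the codimension of $\Pi\mathcal L'$ in $\operatorname{ran}\Pi$.

Finally, Lemma 3 gives $Q[\psi]\ge\|\psi\|_\Omega^2$ for most $\psi$. By analyticity, $\|\psi\|_\Omega>0$ when $\psi\ne0$. So $Q$ is positive definite on an infinite-dimensional space, and $\mathcal N_Q(\lambda)\to\infty$ as $\lambda\downarrow0$. By (2), $\mathcal N_\pm(\lambda)\to\infty$. ∎

### Proof of (c)

Take $s_k$ from (F3) with $n=|q|$. The form $Q[\psi]$ is comparable to $\|f\|_\Sigma^2$, and $\|\psi\|$ is a constant multiple of $\|f\|$. By (2) and min–max, there is $C>0$ with
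$$
\#\{j:s_j>C\lambda\}-C\le\mathcal N_\pm(\lambda)\le\#\{j:s_j>\lambda/C\}+C.
$$
It therefore suffices to prove the expansion for $k=\#\{j:s_j>c\lambda\}$, for each fixed $c>0$.

We have $s_{k+1}\le c\lambda<s_k$, and $k\to\infty$ as $\lambda\downarrow0$. By (F3) and Stirling's formula, both $-\ln s_k$ and $-\ln s_{k+1}$ equal $k(\ln k-\mathfrak C+o(1))$. Hence
$$
L=k\bigl(\ln k-\mathfrak C+o(1)\bigr).
$$
Taking logarithms gives $\ln L=\ln k+\ln\ln k+o(1)$, and then $\ln\ln L=\ln\ln k+o(1)$. So $\ln k=\ln L-\ln\ln L+o(1)$, and
$$
k=\frac{L}{\ln L-\ln\ln L-\mathfrak C+o(1)}=\frac L{\ln L}\Bigl(1+\frac{\ln\ln L+\mathfrak C+o(1)}{\ln L}\Bigr).
$$
This is the stated expansion. ∎

### Exterior problems

We also recover [BBM, Corollary 5.2]. If $d\equiv-4$, then $M^2=1$. The transmission condition $(1-M)u_+=(1+M)u_-$ then splits into $(1-M)u_+=0$ and $(1+M)u_-=0$. So $H$ is the direct sum of an interior and an exterior operator.

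The interior operator has compact resolvent, since its domain lies in $H^1(\Omega)$. The Theorem therefore holds for the exterior operator, with $W_1=(\epsilon+\tau)/2$, which has the sign of $\tau$. The case $(\epsilon,\tau)=(0,2)$ is the infinite-mass boundary condition, for which the result was conjectured in [BM].
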